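# A short proof of the Brazas–Kent theorem on disjointly tree-graded spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazas and Kent proved that an essential loop in a disjointly tree-graded space remains essential after all but finitely many suitably chosen pieces are collapsed, provided the union of the pieces is uniformly $1$-$UV_0$. We give a short, elementary proof. Assuming that all the projections of a loop are null-homotopic, we use compactness to choose non-crossing chords in the disc, and we fill each remaining region by a constant or inside one piece. The proof needs only the pointwise $1$-$UV_0$ property.

## 1. Introduction

Let $\mathbb D$ be the closed unit disc. A loop is *null* in a space if it extends to a map of $\mathbb D$ into that space, and *essential* otherwise. The following definitions are those of [BK].

Let $X$ be a path-connected, locally path-connected, metrizable space. It is *disjointly tree-graded* by a family of non-empty closed subsets, called *pieces*, if:

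- the union $Y$ of the pieces is closed;
- the pieces are the path components of $Y$;
- every simple closed curve in $X$ lies in a piece.

As in [BK], $X$ carries a compatible *path-diameter metric*: $d(x,y)$ is the infimum of the diameters of paths from $x$ to $y$. In particular, open balls are path-connected.

For a finite set $F$ of pieces, let $\Gamma_F\colon X\to X_F$ collapse each piece not in $F$ to its own point. The space $X_F$ has the quotient metric. That is, the distance from $y$ to $y'$ is the infimum of $\sum_{i=1}^n d(a_i,b_i)$ over all chains with $\Gamma_F(a_1)=y$, $\Gamma_F(b_i)=\Gamma_F(a_{i+1})$ and $\Gamma_F(b_n)=y'$. We use only the following immediate consequence of this formula.

**(Q)** The map $\Gamma_F$ is $1$-Lipschitz. Every Lipschitz map $f$ on $X$ that is constant on each piece not in $F$ factors as $f=\bar f\,\Gamma_F$ with $\bar f$ Lipschitz.

The space $Y$ is *uniformly $1$-$UV_0$* if for every $\varepsilon>0$ there is $\delta>0$ such that every null loop in $Y$ of diameter less than $\delta$ has a null-homotopy in $Y$ of diameter less than $\varepsilon$. This implies that $Y$ is *$1$-$UV_0$*: every neighbourhood $N$ of a point of $Y$ contains a neighbourhood $N'$ of that point such that loops in $N'$ that are null in $Y$ are null in $N$. Here neighbourhoods are taken in $Y$.

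> **Theorem.** Let $X$ be disjointly tree-graded, and suppose that $Y$ is $1$-$UV_0$ (for example, uniformly $1$-$UV_0$). A loop $\alpha\colon S^1\to X$ is essential if and only if $\Gamma_F\alpha$ is essential in $X_F$ for some finite set $F$ of pieces.

Equivalently, the natural homomorphism $\pi_1(X)\to\varprojlim_F\pi_1(X_F)$ is injective.

### Previous results

Druţu and Sapir [DS, Proposition 2.22] showed that the fundamental group of a tree-graded geodesic space with locally uniformly contractible pieces is the free product of the fundamental groups of the pieces. Embeddings of fundamental groups in inverse limits are known for shrinking wedges of CW-complexes [MM] and for one-dimensional spaces [EK, CC2].

Under the uniform hypothesis, the Theorem is the main result of Brazas and Kent [BK, Theorem 1.1]. They also show that it can fail with no hypothesis on $Y$ [BK, Example 6.4]. Theirs is the only earlier proof I know. It has four stages.

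1. It parameterizes $X$ by a tree and reduces to countably many non-degenerate pieces.
2. It proves a filling theorem using upper semicontinuous decompositions of the disc and the sphere.
3. It constructs tree-gradings on generalized universal covers [FZ] of the spaces $X_F$, using an existence theorem from [BF].
4. It grades the inverse limit of these covers, pulls it back to $X$, and shows that the pullback is simply connected.

### What is new

The contribution of this paper is a direct construction of the null-homotopy, which uses none of this machinery and no result of [BK]. From a null-homotopy in $X_F$ we keep only a family of chords satisfying some closed conditions. Compactness then gives one family that works for all pieces at once. A single filling lemma, proved by counting areas, is applied twice: first outside each complementary region, to show that its boundary loop is null, and then inside all the regions. Dropping uniformity from the hypothesis is a by-product.

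Several ingredients are borrowed, and we prove them in the form needed. Lemma 1 is standard; compare [DS, §2] and [BK, Proposition 3.7 and Lemma 3.12]. Replacing fibres of a null-homotopy by chords comes from [CC2] and is also used in [BK, §7]. The gluing argument at the end of Lemma 3 is that of [BK, Lemma 6.13]. Our chord families are analogous to the non-crossing cancellations of infinite words in [CC1, DiS]. The terms *leaf* and *gap* come from Thurston's laminations.

### Notation and classical facts

For $s,t\in S^1$, write $[s,t]$ for the closed counterclockwise arc from $s$ to $t$, and $\overline{st}$ for the straight chord. Two chords *cross* if their endpoints are four distinct points that alternate around $S^1$. This is an open condition on the endpoints. Distinct chords that do not cross can meet only at a common endpoint.

We use the fact that a path with distinct ends in a metric space contains an arc joining them. We also use two classical facts about continua (compact connected sets) in the disc. Their short derivations are recalled in the Appendix.

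**(D1)** If $\overline{st}$ crosses $\overline{s't'}$, then every continuum in $\mathbb D$ containing $s,t$ meets every continuum in $\mathbb D$ containing $s',t'$.

**(D2)** If $\varphi\colon\mathbb D\to\mathbb R$ is continuous and $\varphi(u)<0<\varphi(v)$ with $u,v\in S^1$, then $\varphi^{-1}(0)$ contains a continuum meeting both $[u,v]$ and $[v,u]$.

## 2. Three lemmas

A point $z\in X$ *separates* two points, or two path-connected sets, if they lie in different path components of $X\setminus\{z\}$.

**Lemma 1.**

(a) *For each piece $P$ there is a $1$-Lipschitz retraction $r_P\colon X\to P$ that is constant on every path-connected set disjoint from $P$.*

(b) *If distinct points $x,y$ do not lie in a common piece, there is an arc $B\subset X\setminus Y$ each point of which separates $x$ from $y$.*

*Proof.* (a) Suppose two paths from a point $x\notin P$ first meet $P$ at different points $p,p'$. Their initial segments together contain an arc from $p$ to $p'$ that meets $P$ only at its ends. Adding an arc in $P$ gives a simple closed curve that meets $P$ without lying in $P$. This is impossible, since the pieces are disjoint.

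We may therefore define $r_P(x)$ as the first point of $P$ on any path from $x$ to $P$. If a path from $x$ to $y$ misses $P$, then $r_P(x)=r_P(y)$. If it meets $P$, it contains both $r_P(x)$ and $r_P(y)$. In either case its diameter is at least $d(r_P(x),r_P(y))$, so $r_P$ is $1$-Lipschitz.

(b) An arc $A$ from $x$ to $y$ is not contained in the closed set $Y$, so it has a subarc $B$ missing $Y\cup\{x,y\}$. Suppose an arc $A'$ from $x$ to $y$ misses some $z\in B$. The component of $A\setminus A'$ containing $z$ is an open subarc with two distinct ends on $A'$. Joining these ends in $A'$ gives a simple closed curve through $z\notin Y$, a contradiction. ∎

By (a) and (Q), for each $P\in F$ there is a continuous map $\bar r_P\colon X_F\to P$ with $r_P=\bar r_P\Gamma_F$.

**Lemma 2 (finding one chord).** *Let $\alpha$ be a loop in $X$, and let $H\colon\mathbb D\to X_F$ extend $\Gamma_F\alpha$. Suppose $z\notin Y$ separates $\alpha(u)$ from $\alpha(v)$. Then there are $s\in[u,v]$ and $t\in[v,u]$ such that:*

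- *$s$ and $t$ lie in one continuum contained in $H^{-1}(\Gamma_F(z))$, and in particular $\alpha(s)=\alpha(t)=z$;*
- *the loop $r_P\alpha|_{[s,t]}$ is null in $P$ for every $P\in F$.*

*Proof.* Let $N$ be an open ball about $z$, of radius $\varepsilon$, that misses $Y$. Define
$$f(x)=\pm\min\{d(x,z),\varepsilon\},$$
with the minus sign on the path component of $\alpha(u)$ in $X\setminus\{z\}$, and the plus sign elsewhere. If $x,y$ receive opposite signs, every path between them contains $z$, so $d(x,z)$ and $d(y,z)$ are at most $d(x,y)$. Hence $f$ is $2$-Lipschitz. It is constant on each piece, so $f=\bar f\,\Gamma_F$ by (Q).

The function $\varphi=\bar fH$ satisfies $\varphi(u)<0<\varphi(v)$, and its zero set is $H^{-1}(\Gamma_F(z))$. By (D2), a continuum in this set contains points $s\in[u,v]$ and $t\in[v,u]$. Since $\Gamma_F$ identifies no other point with $z$, we have $\alpha(s)=\alpha(t)=z$.

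The relatively open set $W=\{|\varphi|<\varepsilon\}\subset\mathbb D$ contains this continuum, so it contains a path $\gamma$ from $s$ to $t$. Let $P\in F$. We have $H(W)\subset\Gamma_F(N)$, and $r_P$ is constant on $N$ by Lemma 1(a). Thus $\bar r_PH$ is constant on $\gamma$. The arc $[s,t]$ is homotopic to $\gamma$ in $\mathbb D$ relative to its ends. Composing this homotopy with $\bar r_PH$ contracts $r_P\alpha|_{[s,t]}$ in $P$. ∎

The hypothesis on $Y$ enters only through the next lemma. Recall that if $V$ is a non-empty bounded convex open subset of the plane, then $(\overline V,\partial V)$ is homeomorphic to $(\mathbb D,S^1)$. So a map on $\partial V$ is a loop.

**Lemma 3 (filling).** *Suppose $Y$ is $1$-$UV_0$. Let $K$ be closed with $S^1\subset K\subset\mathbb D$, and let $g\colon K\to X$ be continuous. Let $V_1,V_2,\ldots\subset\mathbb D$ be finitely or countably many disjoint non-empty convex open subsets of the plane, each with $\partial V_i\subset K$. Assume that for each $i$:*

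1. *$g(\partial V_i)=g(\partial V_i\cap S^1)$;*
2. *$g|_{\partial V_i}$ is constant or is a null loop in $Y$.*

*Then there is a continuous map $G\colon K\cup\bigcup_i V_i\to g(K)\cup Y$ that equals $g$ outside $\bigcup_iV_i$.*

The sets $V_i$ are allowed to meet $K$.

*Proof.* The finite case is immediate, so assume there are infinitely many $V_i$.

*The boundary loops shrink.* Given $\varepsilon>0$, choose $\delta>0$ so that points of $S^1$ less than $\delta$ apart have $g$-images less than $\varepsilon$ apart. Suppose the continuum $g(\partial V_i)$ has diameter at least $2\varepsilon$. It then contains points $x,y$ with $d(x,y)\ge2\varepsilon$ and, by connectedness, a point $w$ with $d(x,w)=\varepsilon$. These three points are pairwise at least $\varepsilon$ apart. By (1), they are the images of three points of $\partial V_i\cap S^1$, which are pairwise at least $\delta$ apart.

A triangle with sides $a,b,c$ inscribed in the unit circle has area $abc/4$. By convexity, $V_i$ therefore has area at least $\delta^3/4$. The $V_i$ are disjoint, so this happens for only finitely many $i$. Thus $\operatorname{diam}g(\partial V_i)\to0$.

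*They have shrinking fillings.* If $g|_{\partial V_i}$ is constant, let $g_i$ be its constant extension to $\overline{V_i}$. Otherwise, choose an extension $g_i\colon\overline{V_i}\to Y$ whose image has diameter within $1/i$ of the infimum over all such extensions.

The non-constant loops lie in the compact set $g(K)\cap Y$. Given $\varepsilon>0$, the $1$-$UV_0$ property lets us cover this set by open subsets of $Y$ in which every loop that is null in $Y$ has a null-homotopy in $Y$ of diameter less than $\varepsilon$. By the Lebesgue number lemma, all but finitely many of these loops lie in a member of the cover. Hence $\operatorname{diam}g_i(\overline{V_i})\to0$.

*The fillings glue.* The closed set $K_0=K\setminus\bigcup_iV_i$ contains every $\partial V_i$. Put $G=g$ on $K_0$ and $G=g_i$ on $\overline{V_i}$. Then $G$ is continuous on any finite union of these closed sets. So it suffices to consider sequences $q_n\to p\in K_0$ with $q_n\in V_{i_n}$ and $i_n\to\infty$. The segment from $q_n$ to $p$ meets $\partial V_{i_n}$ at a point $q_n'$. Then $q_n'\to p$, and
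$$d(G(q_n),G(p))\le \operatorname{diam}g_{i_n}(\overline{V_{i_n}})+d(g(q_n'),g(p))\longrightarrow0.\qquad∎$$

## 3. Proof of the Theorem

If $\alpha$ is null, so is every $\Gamma_F\alpha$. Conversely, assume that every $\Gamma_F\alpha$ is null. Taking $F=\{P\}$ and composing with $\bar r_P$ shows that $r_P\alpha$ is null in $P$ for every piece $P$. We will extend $\alpha$ over $\mathbb D$.

### Step 1. Choose the chords

*There is a countable, possibly empty, family of pairwise non-crossing chords $c_k=\overline{s_kt_k}$ such that:*

(i) *$\alpha(s_k)=\alpha(t_k)$, and $r_P\alpha|_{[s_k,t_k]}$ is null in $P$ for every piece $P$;*

(ii) *if $\alpha(u)$ and $\alpha(v)$ are distinct and do not lie in a common piece, then $u$ and $v$ lie strictly on opposite sides of some $c_k$.*

Fix a countable base of open arcs for $S^1$. List as $(I_k,J_k)$, $k=1,2,\dots$, all pairs of basic arcs whose $\alpha$-images are separated by infinitely many different points of $X\setminus Y$. Recursively choose **distinct** points $z_k\notin Y$ such that $z_k$ separates $\alpha(I_k)$ from $\alpha(J_k)$. Pick $u_k\in I_k$ and $v_k\in J_k$, and form the compact set
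$$S_k=\{(s,t)\in[u_k,v_k]\times[v_k,u_k] : \alpha(s)=\alpha(t)=z_k\}.$$

For a finite set $F$ of pieces, let $\Lambda_F\subset\prod_kS_k$ consist of the sequences $(s_k,t_k)_k$ such that

- no two of the chords $\overline{s_kt_k}$ cross, and
- $r_P\alpha|_{[s_k,t_k]}$ is null in $P$ for all $k$ and all $P\in F$.

The set $\Lambda_F$ is closed. Indeed, crossing is an open condition. Also, $r_P$ is constant on a ball about $z_k$, so the homotopy class of $r_P\alpha|_{[s,t]}$ is a locally constant function of $(s,t)\in S_k$.

The set $\Lambda_F$ is non-empty. To see this, fix one extension $H\colon\mathbb D\to X_F$ of $\Gamma_F\alpha$, and apply Lemma 2 to each triple $(u_k,v_k,z_k)$. The resulting continua lie in different fibres of $H$, so they are disjoint. By (D1), the resulting chords do not cross.

We have $\Lambda_F\cap\Lambda_{F'}=\Lambda_{F\cup F'}$, and $\prod_kS_k$ is compact. Hence some sequence lies in every $\Lambda_F$. Its chords $c_k$ do not cross and satisfy (i).

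For (ii), take the arc $B$ given by Lemma 1(b) for $\alpha(u)$ and $\alpha(v)$. Choose basic arcs $I\ni u$ and $J\ni v$ whose images miss $B$. Every point of $B$ separates $\alpha(I)$ from $\alpha(J)$, so $(I,J)=(I_k,J_k)$ for some $k$. The chord $c_k$ has $u_k$ and $v_k$ strictly on opposite sides, and it has no endpoint in $I_k\cup J_k$. So it also has $u$ and $v$ strictly on opposite sides.

### Step 2. Extend over the closure of the chords

Let $L\subset S^1\times S^1$ be the closure of the set consisting of all $(s_k,t_k)$ and all diagonal pairs $(s,s)$. Call the possibly degenerate chords $\overline{st}$ with $(s,t)\in L$ *leaves*. By passage to limits, no two leaves cross, and $\alpha$ has the same value at both ends of each leaf. The union $K$ of the leaves is the closure of $S^1\cup\bigcup_kc_k$.

Distinct leaves meet only at common endpoints, so the formula
$$g\big((1-\lambda)s+\lambda t\big)=\alpha(s),\qquad (s,t)\in L,\quad 0\le\lambda\le1,$$
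defines an extension $g\colon K\to X$ of $\alpha$. It is continuous, because $(s,t,\lambda)\mapsto(1-\lambda)s+\lambda t$ is a continuous surjection from a compact space onto $K$, and hence a quotient map.

Call the components of $\mathbb D\setminus K$ *gaps*. They are open in the plane, so there are countably many. Fix a gap $U$. Let $E_k$ be the closed half-plane that contains $U$ and is bounded by the line through $c_k$. The interior of $\mathbb D\cap\bigcap_kE_k$ is convex and contains $U$. It is open and misses $S^1$ and all the $c_k$, so it misses $K$. It therefore equals $U$. Thus $U$ is convex and
$$\overline U=\mathbb D\cap\bigcap_kE_k. \tag{1}$$

A point $p\in\partial U\setminus S^1$ lies in the relative interior of a leaf. This leaf crosses no $c_k$, and $p$ lies in every $E_k$, so the whole leaf lies in every $E_k$. By (1), its endpoints lie in $\partial U\cap S^1$. Hence
$$g(\partial U)=\alpha(\partial U\cap S^1). \tag{2}$$

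By (1) and (ii), any two distinct points of this set lie in a common piece. Since the pieces are disjoint, $g(\partial U)$ is a single point or lies in a single piece.

### Step 3. The boundary loop of each gap is null

Keep $U$ fixed, and suppose $g(\partial U)$ lies in a piece $P$. We show that $g|_{\partial U}$ is null in $Y$ by filling in the *outside* of $U$. Put
$$h=r_Pg\colon K\to P,\qquad D_n=\mathbb D\cap E_1\cap\dots\cap E_n,\qquad V_n=(\operatorname{int}D_{n-1})\setminus E_n,$$
where $D_0=\mathbb D$. The sets $V_n$ are disjoint, open and convex, and they miss both $S^1$ and $\overline U$.

Each non-empty $V_n$ is one of the regions into which the finitely many non-crossing chords $c_1,\dots,c_n$ cut the disc. Its boundary is therefore a loop made of finitely many arcs of $S^1$ and whole chords. Since $h$ is constant on each chord, $h(\partial V_n)=h(\partial V_n\cap S^1)$.

By (i), replacing a chord $c_k$ in this loop by the arc $[s_k,t_k]$, suitably oriented, does not change the homotopy class of its $h$-image in $P$. After all the chords have been replaced, we have the $h$-image of a loop in $S^1$. This is null in $P$, because $h|_{S^1}=r_P\alpha$ is. So $h|_{\partial V_n}$ is null in $P$.

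Lemma 3, applied to $h$ and the non-empty $V_n$, now gives a continuous map
$$G\colon K\cup\bigcup_nV_n\to Y,\qquad G|_{S^1}=r_P\alpha,\qquad G|_{\partial U}=h|_{\partial U}=g|_{\partial U}.$$
Its domain contains $\mathbb D\setminus U$. Indeed, a point of $\mathbb D\setminus(K\cup U)$ is not in $\overline U$, so by (1) it lies in $D_{n-1}\setminus E_n$ for some $n$. It is not on $\partial D_{n-1}\subset K$, so it lies in $V_n$.

Since $U$ is convex, we can push $S^1$ onto $\partial U$ along the segments towards a fixed point of $U$. This homotopy stays in $\mathbb D\setminus U$ and ends at a homeomorphism $S^1\to\partial U$. Composing it with $G$ gives a homotopy in $Y$ from the null loop $r_P\alpha$ to $g|_{\partial U}$. Thus $g|_{\partial U}$ is null in $Y$.

### Step 4. Fill the gaps

The gaps are disjoint convex open sets with boundaries in $K$. They satisfy (2), and their boundary loops are constant or null in $Y$. Lemma 3, applied to $g$ and all the gaps, extends $\alpha$ to a continuous map $\mathbb D\to X$. So $\alpha$ is null. ∎

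## Appendix. The two facts about the disc

**(D1).** Disjoint continua in $\mathbb D$ have disjoint path-connected neighbourhoods in $\mathbb D$. So (D1) reduces to the standard consequence of the Jordan curve theorem that two paths in $\mathbb D$ joining alternating pairs of boundary points must meet.

**(D2).** We use the cut-wire theorem [N, Theorem 5.2]. It says that if no component of a compact metric space meets both of two closed subsets, then the space splits into two disjoint closed sets, one containing each subset.

If (D2) failed, $Z=\varphi^{-1}(0)$ would thus split into disjoint compact sets $Z_1\supset Z\cap[u,v]$ and $Z_2\supset Z\cap[v,u]$. Both are non-empty by the intermediate value theorem. The function
$$\varphi+i\big(\operatorname{dist}(\cdot,Z_1)-\operatorname{dist}(\cdot,Z_2)\big)\colon\mathbb D\to\mathbb C$$
has no zero. Along $[u,v]$ it passes from the left half-plane to the right, avoiding the positive imaginary axis. Along $[v,u]$ it returns, avoiding the negative imaginary axis. Its winding number on $S^1$ is therefore $1$, which is impossible for a function with no zero in $\mathbb D$.
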